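\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\U}{\mathbf U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Residual smallness, compactness and natural dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite algebra with a near-unanimity term is dualisable. A variety that is not finitely generated can have a natural duality only if it has a compact topological cogenerator, and hence only if it is residually small. We construct a residually small arithmetical variety of finite type in which every compact Hausdorff algebra is trivial. This gives a negative answer to Taylor's question whether every algebra in a residually small variety embeds in a compact algebra. We show that the answer is positive for varieties with a semilattice term. Even there the near-unanimity duality theorem fails: we present a finitely based arithmetical variety that has an injective Boolean topological cogenerator but no natural duality, whichever compact generator and alter ego are chosen.
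\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of natural dualities for varieties that are not finitely generated. Its main result is Theorem~\ref{thm:A}, which supplies a residually small arithmetical variety with no non-trivial compact member, and so answers a question of Taylor. Theorem~\ref{thm:B} exhibits a second obstruction to duality, which persists when a compact cogenerator is available. Theorem~\ref{thm:C} shows that the first obstruction cannot arise for semilattice-based algebras.

A natural duality represents each algebra in a class $\ISP(\M)$ as an algebra of continuous maps into~$\M$. When $\M$ is finite there are powerful existence theorems. The best known is the NU Duality Theorem of Davey and Werner~\cite{DW83}: a near-unanimity term is enough. For finite algebras in congruence-distributive varieties such a term is also necessary~\cite{DHM95}, and Kearnes and Szendrei~\cite{KS} have taken the positive result well into the congruence-modular setting.

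The original framework of~\cite{DW83} allows $\M$ to be any compact topological algebra. Davey, Haviar and Priestley~\cite{DHP} developed the piggyback method at this level of generality. They pointed out how few infinite dualising algebras are known, their list being the circle group, the Ockham algebra of~\cite{G83} and some semilattice-based algebras~\cite{DJPT07}, and they proposed a fuller study of the non-finitely generated case. Abbadini and P\v{r}enosil~\cite{AP} have since treated infinite algebras with a near-unanimity term, but they dispense with the topology on $\M$ and represent only finitely valued algebras.

Which varieties, then, have a natural duality? There is one evident necessary condition. If $\CV=\ISP(\M)$, then every subdirectly irreducible member of $\CV$ embeds in~$\M$, so $\CV$ is residually small. One might expect residual smallness to take the place of finite generation, so that every residually small variety with a near-unanimity term has a natural duality. A proof would have to do two things: find a compact cogenerator, and then dualise it. We show that each can be impossible.

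The first task is an old problem in its own right. Taylor~\cite{T72} proved that a variety is residually small if and only if each of its members embeds in an equationally compact algebra. The question whether `equationally compact' can be replaced here by `compact Hausdorff' goes back to that work, and we know of no earlier answer. Taylor had already shown, in reply to Mycielski~\cite{M64}, that an equationally compact algebra need not be a retract of a compact one~\cite{T69,T71}. His obstruction to compactness is a graph of infinite chromatic number, and we borrow it. The difficulty is to accommodate such a graph in a residually small \emph{variety}, where all homomorphic images must be controlled. We do this by adding operations that turn the necessary quasi-identities into identities. That device is familiar. What we contribute is a proof that it can be applied to all the terms of the resulting algebra at once, within a finite type and in the presence of a Pixley term.

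Section~\ref{sec:stage} fixes terminology and records two standard tools. The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:SL} deals with semilattice-based algebras and proves Theorems~\ref{thm:B} and~\ref{thm:C}. The proof of Theorem~\ref{thm:A} is independent of that section and is given, as a sequence of lemmas, in Section~\ref{sec:proofs}.

We should also say what is left open. We do not characterise the varieties that have a natural duality. The variety in Theorem~\ref{thm:A} is not locally finite, and we do not know whether such a variety can be finitely based. Nor do we settle Taylor's question for varieties generated by a finite algebra.

\section{Setting the stage}\label{sec:stage}

A \emph{compact algebra} is an algebra with a compact Hausdorff topology that makes each operation jointly continuous. If the topology is also zero-dimensional, we speak of a \emph{Boolean topological algebra}. A \emph{Pixley term} is a term $p$ satisfying
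\[
p(x,y,y)\approx p(x,y,x)\approx p(y,y,x)\approx x.
\]
A variety has a Pixley term if and only if it is arithmetical. In that case $p$ is a Mal'cev term and $p(x,p(x,y,z),z)$ is a majority term. A variety is \emph{semilattice-based} if some binary term~$\wedge$ is a semilattice operation on each of its members. The other operations need not preserve $\wedge$.

We use the permissive notion of natural duality from~\cite{DHP}; see~\cite{CD98} for background. Let $\K$ be a compact algebra. An \emph{alter ego} of $\K$ consists of the space $K$ together with some finitary operations, partial operations and relations. The relations, and the graphs of the operations and partial operations, must form subalgebras of powers of~$\K$, but they need not be closed. For $\A\in\ISP(\K)$, the set $\Hom(\A,\K)$ inherits its topology and structure from~$K^A$. The alter ego \emph{dualises} $\K$ if, for every such~$\A$, each continuous structure-preserving map $\Hom(\A,\K)\to K$ is an \emph{evaluation} $x\mapsto x(a)$, for some $a\in A$. A class of algebras \emph{has a natural duality} if it equals $\ISP(\K)$ for some compact algebra $\K$ with a dualising alter ego.

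\begin{lemma}[Ghost Lemma]\label{lem:ghost}
Let $\K$ be a compact algebra and let $\A\in\ISP(\K)$. Assume that $\alpha\colon\Hom(\A,\K)\to K$ is continuous and agrees with an evaluation on each finite set, but is not an evaluation. Then no alter ego dualises~$\K$.
\end{lemma}

\begin{proof}
Evaluations preserve the structure of every alter ego, and each instance of preservation involves only finitely many homomorphisms.
\end{proof}

A variety is \emph{residually small} if there is a cardinal bound on the sizes of its subdirectly irreducible members. An existential positive formula $\varphi(a,b,x,y)$ is \emph{collapsing} for $\CV$ if $\CV$ satisfies $\varphi(a,b,x,x)\to a\approx b$. For a term $t(x,\bar z)$ and $n\ge2$, let $Q(t,n)$ be the quasi-identity
\[
\bigwedge_{1\le i<j\le n}\bigl(t(x_i,\bar z_{ij})\approx a\ \&\ t(x_j,\bar z_{ij})\approx b\bigr)\ \to\ a\approx b,
\]
in which $a$, $b$, the $x_i$ and the entries of the tuples $\bar z_{ij}$ are distinct variables. The next lemma is due to Taylor~\cite{T72}. We include the short proof.

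\begin{lemma}[Clique Lemma]\label{lem:clique}
Let $\CV$ be a variety.
\begin{enumerate}[\normalfont(1)]
\item If $\CV$ is residually small and $\varphi$ is collapsing for $\CV$, then there is $n$ such that $\CV$ satisfies $\bigwedge_{1\le i<j\le n}\varphi(a,b,x_i,x_j)\to a\approx b$.
\item Assume that $\CV$ has countable type and a Mal'cev term, and that for each term $t(x,\bar z)$ it satisfies $Q(t,n)$ for some~$n$. Then every subdirectly irreducible member of $\CV$ has at most $2^{\aleph_0}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that there is no such $n$, and let $\kappa$ be a cardinal. By first-order compactness, some algebra in $\CV$ has elements $a\ne b$ and $x_\xi$, for $\xi<\kappa$, with $\varphi(a,b,x_\xi,x_\eta)$ whenever $\xi<\eta$. Factor by a congruence that is maximal among those separating $a$ and~$b$. The quotient is subdirectly irreducible. The $x_\xi$ remain distinct in it, since $\varphi$ is collapsing and is preserved by homomorphisms. So $\CV$ is not residually small.

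(2) Let $\A\in\CV$ be subdirectly irreducible, with $a\ne b$ related by its monolith, and well-order~$A$. As there is a Mal'cev term, for all $x<y$ in $A$ we can choose a term $t$ and a tuple $\bar z$ with $t(x,\bar z)=a$ and $t(y,\bar z)=b$. Colour the pair by~$t$. If $|A|>2^{\aleph_0}$, then the Erd\H{o}s--Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$ of~\cite{ER56} gives an infinite homogeneous set. This contradicts $Q(t,n)$.
\end{proof}

\section{The Obstruction Theorems}\label{sec:results}

Our first theorem shows that residual smallness does not supply even one candidate for a dualising algebra.

\begin{theorem}[Compactness Obstruction Theorem]\label{thm:A}
There is a non-trivial variety $\CV$ of finite type such that
\begin{enumerate}[\normalfont(1)]
\item $\CV$ has a Pixley term,
\item every subdirectly irreducible member of $\CV$ has at most $2^{\aleph_0}$ elements, and
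\item every compact algebra in $\CV$ is trivial.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\CV$ be as in Theorem~{\upshape\ref{thm:A}}.
\begin{enumerate}[\normalfont(1)]
\item No subclass of $\CV$ with a non-trivial member has a natural duality.
\item Every algebra in $\CV$ embeds in an equationally compact algebra, but all its homomorphisms into compact algebras are constant. In particular, its Bohr compactification is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. In (2), the embedding comes from Taylor's theorem quoted in the introduction. If $h\colon\A\to\K$ is a homomorphism with $\A\in\CV$ and $\K$ compact, then the closure of $h(A)$ is a compact algebra satisfying the identities of~$\A$, and so is trivial.
\end{proof}

The second theorem concerns a variety whose cogenerator has most of the properties one could ask for.

\begin{theorem}[Patching Obstruction Theorem]\label{thm:B}
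There are a finitely based variety $\CW$ of finite type and a Boolean topological algebra $\M$ such that
\begin{enumerate}[\normalfont(1)]
\item $\CW$ is semilattice-based and has a Pixley term,
\item $\CW=\ISP(\M)$ and $\M$ is injective in $\CW$, and
\item $\CW$ has no natural duality.
\end{enumerate}
\end{theorem}

Note that (3) excludes every compact algebra $\K$ with $\ISP(\K)=\CW$, and not only~$\M$. The last theorem shows that the Pixley term in Theorem~\ref{thm:A} cannot be traded for a semilattice term.

\begin{theorem}[Semilattice-based Compactification Theorem]\label{thm:C}
Let $\CV$ be a residually small semilattice-based variety, of any type. Then every algebra in $\CV$ embeds in a Boolean topological algebra in~$\CV$.
\end{theorem}

\section{Semilattice-based algebras}\label{sec:SL}

We begin with the positive result. The equivalence relations in its proof are finite approximations to a syntactic congruence, as in~\cite{CDFJ}.

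\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
Let $\A\in\CV$ and let $a\nleqslant b$ in~$\A$. As we may take products, it suffices to separate $a$ from $b$ by a homomorphism into a Boolean topological member of~$\CV$. Let $F$ be a filter of $\langle A;\wedge\rangle$ that is maximal subject to $a\in F$ and $b\notin F$. For each term $t(x,\bar z)$, define an equivalence relation on $A$ by
\[
x\equiv_t y\iff(\forall\bar z)\ \bigl(t(x,\bar z)\in F\Leftrightarrow t(y,\bar z)\in F\bigr).
\]

We claim that $\equiv_t$ has finite index. Let $x_1,\dots,x_n$ be pairwise inequivalent. For $i<j$, choose $\bar z_{ij}$ so that one of $t(x_i,\bar z_{ij})$ and $t(x_j,\bar z_{ij})$, call it $u_{ij}$, lies in~$F$, while the other, $w_{ij}$, does not. By maximality, each $w\notin F$ satisfies $c\wedge w\le b$ for some $c\in F$. So there is a single $c\in F$ with $c\le u_{ij}$ and $c\wedge w_{ij}\le b$ for all $i<j$. Put $d:=c\wedge b$. Then $d\ne c$, and each pair $(u_{ij},w_{ij})$ satisfies
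\[
\psi(c,d,u,w):\qquad c\wedge u\approx c\ \ \&\ \ d\wedge u\approx d\ \ \&\ \ c\wedge w\approx d\wedge w.
\]
The formula
\[
(\exists\bar z)\ \bigl[\psi(c,d,t(x,\bar z),t(y,\bar z))\ \text{ or }\ \psi(c,d,t(y,\bar z),t(x,\bar z))\bigr]
\]
is collapsing, and it holds of $(c,d,x_i,x_j)$ for all $i<j$. Hence the Clique Lemma~\ref{lem:clique}(1) bounds~$n$, proving the claim.

Give $A$ the uniformity generated by the relations $\equiv_t$. Its Hausdorff completion $K$ is an inverse limit of finite sets. Let $g$ be an $r$-ary basic operation, let $t$ be a term, and define
\[
t_k(x,\bar y,\bar z):=t\bigl(g(y_1,\dots,y_{k-1},x,y_{k+1},\dots,y_r),\bar z\bigr).
\]
If $x_k\equiv_{t_k}x_k'$ for all $k$, then changing one argument at a time gives $g(\bar x)\equiv_t g(\bar x')$. So the operations are uniformly continuous and extend to~$K$. The natural map $\A\to\K$ is a homomorphism with dense image, whence $\K\in\CV$. It separates $a$ from~$b$, as we see by taking $t=x$.
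\end{proof}

\subsection*{A variety with no natural duality}

A \emph{subtraction algebra} is an algebra $\langle A;\sm\rangle$ isomorphic to a family of sets closed under set difference. Up to notation, these are Abbott's implication algebras, and they form a finitely based variety~\cite{A67}. Thus this variety is $\ISP(\mathbf 2)$, where $\mathbf 2=\langle\{0,1\};\sm\rangle$. We bracket iterated differences to the left. Let $J(w;u_1,\dots,u_k)$ be the system of equations
\[
u_i\sm w\approx w\sm w\quad(1\le i\le k),\qquad w\sm u_1\sm\dots\sm u_k\approx w\sm w.
\]
In a family of sets, it holds exactly when $w=u_1\cup\dots\cup u_k$.

Davey and Werner~\cite{DW83} showed that $\mathbf 2$ is not dualisable, because unions cannot be formed. We shall add a Pixley term that is too weak to remedy this.

Let $\Lambda$ be the set of finite words over $\{0,1,2\}$, with empty word~$\epsilon$. Let $M$ be the power set of $\Lambda$, with the product topology. For $i\in\{0,1,2\}$ and $x,y,z\in M$, put
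\begin{align*}
\tau_i(x)&:=\{\,\lambda\mid\lambda i\in x\,\},\\
E_i(x,y)&:=\{\,\lambda\mid x\text{ and }y\text{ agree at }\lambda\text{ and at }\lambda i\,\},\\
p(x,y,z)&:=\bigl(x\cap E_0(y,z)\bigr)\cup\bigl(x\cap E_1(x,z)\bigr)\cup\bigl(z\cap E_2(x,y)\bigr).
\end{align*}
Here $x$ and $y$ \emph{agree at} $\lambda$ if $\lambda$ belongs to both or to neither. Define $\M:=\langle M;\sm,\tau_0,\tau_1,\tau_2,p\rangle$. The operations are continuous, and $x\sm(x\sm y)$ is a semilattice term. If two arguments of $p$ are equal, then one of the three sets in its definition is the value required of a Pixley term and the other two are contained in it. So $p$ is a Pixley term.

Each of the three sets is given by a term in $\sm$ and the $\tau_i$. For instance,
\[
x\cap E_0(y,z)=x\sm(y\sm z)\sm(z\sm y)\sm\tau_0(y\sm z)\sm\tau_0(z\sm y).
\]
Call these terms $u_0,u_1,u_2$. Let $\CW$ be the variety defined by the identities of subtraction algebras, the identities saying that each $\tau_i$ preserves~$\sm$, and $J(p(x,y,z);u_0,u_1,u_2)$. It is finitely based and contains~$\M$.

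\begin{lemma}[Cogenerator Lemma]\label{lem:cogen}
We have $\CW=\ISP(\M)$, and $\M$ is injective in~$\CW$.
\end{lemma}

\begin{proof}
For $\lambda=i_1\dots i_k$, let $\tau_\lambda:=\tau_{i_1}\circ\dots\circ\tau_{i_k}$. Let $\A\in\CW$ and let $\omega\colon A\to\{0,1\}$ preserve~$\sm$. The map
\[
\widehat\omega(a):=\{\,\lambda\mid\omega(\tau_\lambda(a))=1\,\}
\]
preserves $\sm$ and the $\tau_i$. It therefore preserves $p$, which is determined by~$J$. Since the maps $\omega$ separate the points of $A$, so do the maps~$\widehat\omega$. Every homomorphism $x\colon\A\to\M$ has the form $\widehat\omega$, where $\omega(a)=1$ if and only if $\epsilon\in x(a)$. So the injectivity of $\M$ will follow from that of~$\mathbf 2$.

Let $B$ be a subtraction algebra of subsets of a set $I$, and let $\omega\colon B\to\{0,1\}$ preserve~$\sm$. We extend $\omega$ to the power set of~$I$. This is trivial if $\omega=0$, so assume that $\omega(b)=1$. The members of $B$ contained in $b$ form a field of subsets of~$b$, and those sent to~$1$ form an ultrafilter of this field. Extend it to an ultrafilter on~$I$. As $\omega(c)=\omega(b\cap c)$ for all $c\in B$, the characteristic function of this ultrafilter extends~$\omega$.
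\end{proof}

Let $\Xi$ be an infinite set and let $Y:=\Xi^\Lambda$. For $\xi\in\Xi$, define $a_\xi\in M^Y$ by
\[
a_\xi(y):=\{\,\lambda\mid y(\lambda)\ne\xi\,\}.
\]
Let $\A_\Xi$ be the subalgebra of $\M^Y$ generated by the $a_\xi$. Let $\mathbf 1\in M^Y$ be the constant map with value~$\Lambda$. Then $a_\xi\cup a_\eta=\mathbf 1$ whenever $\xi\ne\eta$.

\begin{lemma}[Omission Lemma]\label{lem:omit}
The element $\mathbf 1$ does not belong to~$A_\Xi$.
\end{lemma}

\begin{proof}
For $y\in Y$ and $\lambda\in\Lambda$, define $y_\lambda\in Y$ by $y_\lambda(\nu):=y(\lambda\nu)$. The map $x\mapsto\{\nu\mid\lambda\nu\in x\}$ is an endomorphism of $\M$ that sends $a_\xi(y)$ to $a_\xi(y_\lambda)$. So, for all $w\in A_\Xi$,
\begin{equation}\label{eq:equi}
\lambda\in w(y)\iff\epsilon\in w(y_\lambda).
\end{equation}
Note also that $y_0$, $y_1$ and $y_2$ can be prescribed independently.

No generator equals $\mathbf 1$. Let $u,v,w\in A_\Xi$ be different from $\mathbf 1$. Certainly $u\sm v\ne\mathbf 1$. By \eqref{eq:equi}, we can choose $y$ with $\epsilon\notin u(y_i)$. Then $\epsilon\notin\tau_i(u(y))$, so $\tau_i(u)\ne\mathbf 1$.

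If two of $u,v,w$ are equal, then $p(u,v,w)$ is $u$ or~$w$. Otherwise, by \eqref{eq:equi}, we can choose $y$ so that $v(y)$ and $w(y)$ disagree at the word~$0$, while $u(y)$ and $w(y)$ disagree at~$1$, and $u(y)$ and $v(y)$ disagree at~$2$. Then $\epsilon\notin p(u,v,w)(y)$. In both cases $p(u,v,w)\ne\mathbf 1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
Only (3) remains. Let $\K$ be a compact algebra with $\ISP(\K)=\CW$. Ignoring its topology, embed $\K$ in a power $\M^I$, and view its elements as subsets of $I\times\Lambda$. Choose $\Xi$ with $|\Xi|>|I|+\aleph_0$, put $\A:=\A_\Xi$, and fix distinct $\xi_0,\xi_1\in\Xi$.

Let $x\in\Hom(\A,\K)$. For all $\zeta$ and all $\xi\ne\eta$, we have $a_\zeta\sm a_\xi\sm a_\eta=a_\zeta\sm a_\zeta$, and so $x(a_\zeta)\subseteq x(a_\xi)\cup x(a_\eta)$. Thus each point of the set
\[
\alpha(x):=\bigcup_{\zeta\in\Xi}x(a_\zeta)=x(a_{\xi_0})\cup x(a_{\xi_1})
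\]
is missing from at most one of the sets $x(a_\xi)$. It follows that $\alpha(x)=x(a_\xi)$ for all but at most $|I|+\aleph_0$ indices~$\xi$. Hence $\alpha$ maps $\Hom(\A,\K)$ into $K$ and agrees with an evaluation on each finite set.

The graph of $\alpha$ consists of the pairs $(x,k)$ satisfying $J(k;x(a_{\xi_0}),x(a_{\xi_1}))$. It is closed, because $\sm$ is continuous on the Hausdorff space~$K$. As $K$ is compact, $\alpha$ is continuous.

Suppose that $\alpha$ is evaluation at $w\in A$. The homomorphisms into $\K$ separate the points of~$\A$, so $J(w;a_{\xi_0},a_{\xi_1})$ holds in~$\A$. This gives $w=\mathbf 1$, contrary to Lemma~\ref{lem:omit}. The Ghost Lemma~\ref{lem:ghost} now applies.
\end{proof}

\section{Proof of the Compactness Obstruction Theorem}\label{sec:proofs}

We shall take $\CV=\HSP(\U)$, where $\U$ is an algebra of finite trees whose operations simply build new trees, except in a few prescribed cases. The argument has four parts.
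\begin{enumerate}[(1)]
\item A binary operation $f$ recognises the edges of a graph of infinite chromatic number. This will rule out compact algebras.
\item The construction takes as input a list of quasi-identities. By the \emph{Witness Lemma}, each one that is true in $\U$ is true throughout~$\CV$. A single operation $\rho$ serves the whole list, with the position in the list recorded by a power of an operation~$\sigma$.
\item The \emph{Closure Lemma} bounds the amount of information needed to account for the values of $\rho$ in a calculation. The bound does not depend on the list.
\item The \emph{Bounded Clique Lemma} uses this to show that $\U$ satisfies $Q(t,n)$, with $n$ independent of the list. We may therefore put all these quasi-identities on the list.
\end{enumerate}

\subsection*{The algebra}

By a theorem of Erd\H{o}s~\cite{E59}, for each $r\ge1$ there is a finite graph $G_r$ that has chromatic number greater than $r$ and no cycle of length at most~$r$. Let $G$ be the disjoint union of these graphs, and list its vertices as $v_0,v_1,\dotsc$.

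Our type has nullary symbols $0$ and $1$, unary symbols $\sigma$ and $\rho$, binary symbols $f$ and $\pi$, and a ternary symbol~$p$. For a term $t$, let $\|t\|$ be the number of occurrences of non-nullary operation symbols in~$t$. We code tuples by $\langle u\rangle:=u$ and $\langle u_1,\dots,u_r\rangle:=\pi(u_1,\langle u_2,\dots,u_r\rangle)$.

Let $q_0,q_1,\dotsc$ be any list of quasi-identities of this type, written as
\[
q_j\colon\qquad\bar s_j(\bar y)\approx\bar s_j'(\bar y)\ \to\ y_1\approx y_2.
\]
Here $\bar y=(y_1,y_2,\dotsc)$ lists the variables of $q_j$, and $\bar s_j$ and $\bar s_j'$ are non-empty tuples of terms of the same length. Define
\[
S_j(\bar y):=\langle\bar y,\bar s_j(\bar y)\rangle,\qquad S_j'(\bar y):=\langle\bar y,\bar s_j'(\bar y)\rangle,\qquad C_j:=\|S_j\|+\|S_j'\|.
\]
Choose integers $k_0<k_1<\dotsb$ with
\begin{equation}\label{eq:sparse}
k_j\ge2^{j+2}C_j,\qquad\text{so that}\qquad\sum_{j\ge0}C_j/k_j\le\tfrac12.
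\end{equation}

The \emph{atoms} are $0$, $1$ and the vertices of~$G$. Let $U$ be the least set that contains the atoms and contains the formal expression $[g;u_1,\dots,u_r]$ whenever $u_1,\dots,u_r\in U$ and either $g$ is an operation symbol of arity $r\ge1$, or $g$ is an extra symbol $\mu$ and $r\ge1$ is arbitrary. We call this expression a \emph{$g$-node} with \emph{children} $u_1,\dots,u_r$. Thus $U$ is a set of finite trees, and each has a \emph{height}, which is zero for atoms.

The nullary symbols name the atoms $0$ and~$1$. For every other operation symbol $g$, we put $g(\bar u):=[g;\bar u]$, apart from the following \emph{special} cases. There are none for $\sigma$ or~$\pi$. In (S3)--(S5), the argument of $\rho$ is written, uniquely, as $\sigma^k(w)$ with $w$ not a $\sigma$-node.
\begin{enumerate}[(S1)]
\item $p(x,y,y)=p(x,y,x)=p(y,y,x)=x$.
\item $f(x,x)=0$, and $f(u,v)=1$ if $u$ and $v$ are adjacent vertices.
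\item $\rho\sigma^k(0)=v_k$.
\item $\rho\sigma^k([\mu;d_0,\dots,d_l])=d_k$, for $k\le l$.
\item If $w=S_j(\bar c)$ for some $\bar c$, then $\rho\sigma^{k_j}(w)=c_1$. Failing that, if $w=S_j'(\bar c)$ for some $\bar c$, then $\rho\sigma^{k_j}(w)=c_2$.
\end{enumerate}
In (S5), $w$ is a $\pi$-node and determines~$\bar c$. This clause is a legitimate recursion on the height of the argument. Indeed, every special value is an atom or a subtree of an argument, so an operation raises the maximum height by at most one. As $k_j\ge C_j$,
\begin{equation}\label{eq:height}
\parbox{0.8\textwidth}{every argument that occurs in evaluating $S_j$ or $S_j'$ at $\bar c$ has smaller height than $\sigma^{k_j}(w)$.}
\end{equation}
Let $\U$ be the resulting algebra.

\begin{lemma}[Witness Lemma]\label{lem:witness}
If $q_j$ holds in $\U$, then $\U$ satisfies the identities
\[
\rho\sigma^{k_j}S_j(\bar y)\approx y_1\qquad\text{and}\qquad\rho\sigma^{k_j}S_j'(\bar y)\approx y_2,
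\]
and $q_j$ holds throughout $\HSP(\U)$.
\end{lemma}

\begin{proof}
The first identity holds by (S5). So does the second, except possibly at a tuple $\bar c$ with $S_j'(\bar c)=S_j(\bar c)$. But such a tuple satisfies the premise of $q_j$, and so $c_1=c_2$. In any algebra, the two identities imply~$q_j$.
\end{proof}

\subsection*{Calculations}

A \emph{step} is a true statement $g(\bar u)=r$ about $\U$, where $g$ is a non-nullary operation symbol. It is \emph{fresh} if $r=[g;\bar u]$, and \emph{special} otherwise. Evaluating a term $t$ uses at most $\|t\|$ steps.

Let $D$ be a set of steps. A step of the form (S5), with argument $\sigma^{k_j}(w)$, is \emph{grounded in} $D$ if $D$ contains the $k_j$ steps of $\sigma$ that lead from $w$ to $\sigma^{k_j}(w)$. Its \emph{justification} is the set of steps used to evaluate $S_j(\bar c)$ or $S_j'(\bar c)$, according to which half of (S5) applies. We say that $D$ is \emph{closed} if it contains the justification of each of its members that is grounded in~$D$.

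\begin{lemma}[Closure Lemma]\label{lem:closure}
Every finite set $D_0$ of steps is contained in a closed set of at most $2|D_0|$ steps.
\end{lemma}

\begin{proof}
Add missing justifications one at a time. Let $D$ be the set reached at some stage, and let $r_j$ be the number of justifications added so far for the index~$j$. These belong to arguments $\sigma^{k_j}(w)$ with distinct trees $w$, none of them a $\sigma$-node. The corresponding chains of $\sigma$-steps are disjoint and lie in~$D$, so $r_jk_j\le|D|$. By \eqref{eq:sparse},
\[
|D|\le|D_0|+\sum_j r_jC_j\le|D_0|+\tfrac12|D|.
\]
Thus $|D|\le2|D_0|$ at every stage, and the process stops.
\end{proof}

\begin{lemma}[Bounded Clique Lemma]\label{lem:main}
For each $N\ge0$ there is an integer $n(N)\ge2$, depending only on $N$ and $G$, with the following property. If $\|t\|\le N$, and $q_j$ holds in $\U$ whenever $k_j\le4N$, then $\U$ satisfies $Q(t,n(N))$.
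\end{lemma}

\begin{proof}
Put $L:=16N+6$ and $m:=2+\max\{\,|G_r|\mid r\le4L\,\}$. Let $n$ be large, and assume that $a$, $b$, $x_i$ and $\bar z_{ij}$ in $U$ satisfy the premise of $Q(t,n)$. We shall construct a map that respects the calculations for one pair $i<j$, identifies $x_i$ with $x_j$, and fixes $a$ and~$b$.

\emph{Part 1: making the calculations uniform.}
For $i<j$, the Closure Lemma gives a closed set $D_{ij}$ of at most $4N$ steps containing the evaluations of $t(x_i,\bar z_{ij})$ and $t(x_j,\bar z_{ij})$. Let $P_{ij}$ consist of the elements occurring in these steps together with $0,1,a,b,x_i,x_j$. Then $|P_{ij}|\le L$. Label the elements of $P_{ij}$ bijectively by $1,\dots,|P_{ij}|$.

Colour the pair $i<j$ by the following data, expressed in terms of labels: the size of $P_{ij}$, the six elements just listed, the steps in $D_{ij}$ and which of them are fresh, which elements are vertices, and which vertices are adjacent. Colour the triple $i<j<k$ by two sets of labels: those that name the same element in $P_{ij}$ and $P_{ik}$, and those that name the same element in $P_{ik}$ and~$P_{jk}$. The number of colours is bounded in terms of~$N$. By Ramsey's theorem there is $n(N)$, depending only on $N$ and $m$, such that for $n=n(N)$ some set of $m+1$ indices is homogeneous for both colourings. Rename these indices $0,1,\dots,m$, in order.

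Write $P:=P_{12}$ and $D:=D_{12}$. For $u\in P$, let $u^{ij}$ be the element of $P_{ij}$ with the same label. The map $u\mapsto u^{ij}$ is injective and preserves steps of $D$, freshness, vertices and adjacency. Call $u$ \emph{left} if $u^{ij}=u^{ik}$ for all $i<j<k$, and \emph{right} if $u^{ik}=u^{jk}$ for all $i<j<k$. Call $u$ \emph{mixed} if it is neither. By homogeneity, if one of these equations fails for some triple, then it fails for all triples.

The elements $0,1,a,b$ are both left and right. The element $x_1$ is left, and $x_2$ is right with $x_2^{01}=x_1$. If all the arguments of a step in $D$ are left, then so is its value. For a fresh step the converse also holds, since a node determines its children. The same statements hold for right elements.

\emph{Part 2: paths.}
We claim that there is no path $u_0,\dots,u_l$ of $G$, lying within~$P$, such that $u_0$ is left but not right, $u_l$ is right but not left, and the inner vertices are mixed.

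Suppose that there is. Then $l\ge1$ and $u_1$ is not left. For $0\le i\le m-2$, consider the copies of the path in $P_{i,m-1}$ and in~$P_{i,m}$. They start at the same vertex $y_i$, since $u_0$ is left. Their second vertices differ, since $u_1$ is not left. They end at vertices $e$ and $e'$ that do not depend on~$i$, since $u_l$ is right. Together they form a non-backtracking walk from $e$ to $e'$ of length $2l$ with midpoint~$y_i$.

As $u_0$ is not right, the $m-1$ vertices $y_i$ are distinct. In a forest, a non-backtracking walk is determined by its ends. So the union of two of our walks contains a cycle, of length at most $4l\le4L$. Hence all the $y_i$ lie in a single graph $G_r$ with $r\le4L$. This contradicts the choice of~$m$.

\emph{Part 3: the map.}
Say that a mixed vertex is \emph{attached} if it is joined to a right, non-left vertex by a path within $P$ whose other vertices are all mixed. Define $h\colon P\to U$ by recursion on height, as follows.
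\begin{enumerate}[(H1)]
\item If $u$ is left, or is a mixed vertex that is not attached, then $h(u):=u$.
\item If $u$ is right, or is an attached mixed vertex, then $h(u):=u^{01}$.
\item If $u$ is mixed and is the value of a fresh step $g(u_1,\dots,u_r)=u$ in~$D$, then $h(u):=g(h(u_1),\dots,h(u_r))$.
\item If $u$ is mixed, is not an atom and is not the value of a fresh step in~$D$, then $h(u):=[\mu;d_0,\dots,d_{4N}]$. Here $d_k:=h(r)$ if $D$ contains a special step $\rho(\sigma^k(u))=r$, and $d_k:=0$ otherwise.
\end{enumerate}
If $u$ is both left and right, then $u^{01}=u^{02}=u^{12}=u$, so (H1) and (H2) agree. In (H3) the step is determined by~$u$. In (H4), $r$ is an atom or a proper subtree of~$u$, by (S3)--(S5). So $h$ is well defined. It fixes $0,1,a,b$, and $h(x_1)=x_1=h(x_2)$.

\emph{Part 4: $h$ preserves each step in $D$.}
If all the arguments of a step are left, then $h$ fixes the step. If they are all right, then $h$ carries it to its copy in~$D_{01}$. Together with (H3), this deals with all fresh steps, and in particular with all steps of $\sigma$ and~$\pi$. The special steps in (S1), and the steps $f(x,x)=0$, are instances of identities of $\U$, and so are preserved.

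Consider a step $f(u,v)=1$, with $u$ and $v$ adjacent. If both vertices fall under (H1), or both fall under (H2), then $h(u)$ and $h(v)$ are adjacent, as required. Otherwise one of them, say~$u$, falls under (H2) only, and $v$ falls under (H1) only. So $u$ is either right and not left, or mixed and attached. If $v$ were mixed, it would be attached. Hence $v$ is left and not right, and we obtain a path forbidden by Part~2.

There remain the special steps $\rho(u)=r$, for which we use induction on the height of~$u$. We may assume that $u$ is mixed. Follow the $\sigma$-steps of $D$ downwards from $u$ as far as possible. This gives $u=\sigma^k(u')$, where the $k\le4N$ steps involved lie in $D$ and $u'$ is not the value of a $\sigma$-step in~$D$. Then $u'$ is mixed, and $h(u)=\sigma^k(h(u'))$.

If $u'$ falls under (H4), then (S4) gives $\rho(h(u))=d_k=h(r)$.

Otherwise $u'$ is an atom or the value of a fresh step other than a $\sigma$-step. So $u'$ is neither a $\sigma$-node nor a $\mu$-node, and $u'\ne0$ because it is mixed. Our special step therefore has the form (S5), with $k=k_j$ and $w=u'$, and it is grounded in~$D$. Assume that $u'=S_j(\bar c)$ and $r=c_1$; the other case is identical. Since $D$ is closed, it contains the evaluation of $S_j(\bar c)$. By \eqref{eq:height}, the inductive hypothesis and the cases already treated, $h$ preserves every step of that evaluation. Thus $h(u')=S_j(h(\bar c))$. As $k_j\le4N$, the quasi-identity $q_j$ holds in~$\U$, and the Witness Lemma gives
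\[
\rho(h(u))=\rho\sigma^{k_j}S_j(h(\bar c))=h(c_1)=h(r).
\]
This completes Part~4.

Finally, we may assume that each variable in $\bar z$ occurs in~$t$, so that the entries of $\bar z_{12}$ lie in~$P$. Applying $h$ to the evaluations of $t(x_1,\bar z_{12})=a$ and $t(x_2,\bar z_{12})=b$, we obtain
\[
a=h(a)=t(h(x_1),h(\bar z_{12}))=t(h(x_2),h(\bar z_{12}))=h(b)=b.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
List the terms in the variables $x,z_1,z_2,\dotsc$ as $t_1,t_2,\dotsc$. Let $q_0$ be $0\approx1\to y_1\approx y_2$. For $j\ge1$, let $q_j$ be $Q(t_j,n(\|t_j\|))$, with $a$ and $b$ as its first two variables. This is not circular, because the numbers $n(N)$ depend only on $N$ and~$G$. Choose the $k_j$ as in \eqref{eq:sparse}, form~$\U$, and put $\CV:=\HSP(\U)$. This variety is non-trivial and has finite type, and $p$ is a Pixley term by~(S1).

We show by induction that every $q_j$ holds in~$\U$. This is true of $q_0$, as $0\ne1$. For $j\ge1$, we have $C_j>\|t_j\|$ and so $k_j>4\|t_j\|$. Thus $k_i\le4\|t_j\|$ implies $i<j$, and the Bounded Clique Lemma~\ref{lem:main} yields~$q_j$. By the Witness Lemma~\ref{lem:witness}, all the $q_j$ hold throughout~$\CV$. Statement (2) now follows from the Clique Lemma~\ref{lem:clique}(2).

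For (3), let $\K\in\CV$ be compact, and suppose that $0\ne1$ in~$\K$. By (S2) and (S3), $\K$ satisfies $f(x,x)\approx0$, and it satisfies $f(\rho\sigma^k(0),\rho\sigma^l(0))\approx1$ whenever $v_k$ and $v_l$ are adjacent. As $f$ is continuous, each point of $K$ has an open neighbourhood $O$ with $1\notin f(O\times O)$. Finitely many such sets cover~$K$. Colour $v_k$ by one of them that contains the element $\rho\sigma^k(0)$ of~$K$. Adjacent vertices receive different colours, so $G$ has finite chromatic number, which is false. Hence $0=1$ in~$\K$, and $q_0$ shows that $\K$ is trivial.
\end{proof}

\end{document}
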